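\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OL}{\operatorname{L}}
\newcommand{\conv}{\operatorname{conv}}

\title{Positivity thresholds for Ehrhart tensor polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ehrhart tensor polynomial, $h^r$-tensor polynomial, positive semidefinite coefficients, stellar subdivision, half-open polytopes}
\subjclass[2020]{05A15, 15A69, 52B20, 52B45}

\begin{document}

\begin{abstract}
Berg, Jochemko and Silverstein proved that the $h^2$-tensors of lattice polygons are positive semidefinite and conjectured the same for all lattice polytopes. Bajo et al.\ found a counterexample in dimension $20$. We settle all remaining dimensions: the conjecture holds in dimension $d$ if and only if $d\le 3$. For tensors of even rank $r$, we show that the largest dimension in which positive semidefiniteness always holds grows linearly in $r$. In particular, Stanley's Nonnegativity Theorem extends to $h^r$-tensors in every dimension once the even rank $r$ is large enough. We also disprove a conjectured matrix version of Hibi's lower bound.
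\end{abstract}

\maketitle

\section{Introduction}
Counting the lattice points in the dilates of a lattice polytope produces its Ehrhart polynomial. The basic constraint on these polynomials is Stanley's Nonnegativity Theorem~\cite{Stanley}: their coefficients in a suitable binomial basis, the $h^\ast$-coefficients, are nonnegative. We study how much of this theorem survives when the points are counted with tensor weights.

For a lattice polytope $P\subset\R^m$ of dimension $d$, the \textbf{discrete moment tensor of rank $r$} is $\OL^r(P)=\sum_{x\in P\cap\Z^m}x^r$, where $x^r=x\otimes\dots\otimes x$. Ludwig and Silverstein~\cite{LS} showed that $\OL^r(nP)$ is a polynomial in $n$ of degree at most $d+r$. Berg, Jochemko and Silverstein~\cite{BJS} defined the \textbf{$h^r$-tensors} $h^r_i(P)$ by
\[
\sum_{n\ge0}\OL^r(nP)\,t^n \ = \ \frac{h_0^r(P)+h_1^r(P)t+\dots+h^r_{d+r}(P)t^{d+r}}{(1-t)^{d+r+1}}\,.
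\]
A symmetric tensor $T$ is \textbf{positive semidefinite} if $T(v,\dots,v)\ge0$ for all $v$. In odd rank only the zero tensor has this property, so even ranks are the ones of interest.

\begin{thm*}[{\cite[Theorem 5.2]{BJS}}]
If $P$ is a lattice polygon, then every $h_i^2(P)$ is positive semidefinite.
\end{thm*}

Experiments in dimensions $3$ and $4$ led to the conjecture that this holds in all dimensions \cite[Conjecture 6.1]{BJS}. Bajo, Davis, De Loera, Garber, Garz\'on Mora, Jochemko and Yu~\cite{Bajo} recast the problem in terms of weighted $h^\ast$-polynomials. They proved nonnegativity for weights that are products of linear forms nonnegative on $P$, recovered the planar theorem, and refuted the conjecture with a simplex of dimension $20$. Sign patterns for general weights were studied in~\cite{HWY}. To our knowledge, dimensions $3$ to $19$ have remained open, as has positive semidefiniteness in any even rank $r\ge4$ and dimension $d\geq 2$.

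In Section~\ref{sec:two} we find the exact range of the conjecture (Theorem~\ref{thm:main}).

\begin{thm*}
The $h^2$-tensors of all $d$-dimensional lattice polytopes are positive semidefinite if and only if $d\le3$.
\end{thm*}

The planar proof in~\cite{BJS} relies on unimodular triangulations, which need not exist in dimension three. We use instead the Pick-type formulas of Section~\ref{sec:pick}, which hold for triangulations into empty tetrahedra. We then build the triangulation by stellar subdivisions, in a way that depends on the vector at which the tensors are evaluated.

In Section~\ref{sec:high} we show that raising the rank restores positivity, and we determine the rate up to a constant factor (Theorem~\ref{thm:rank}).

\begin{thm*}
There is an absolute constant $C$ such that, for even $r\ge2$, the $h^r$-tensors of all $d$-dimensional lattice polytopes are positive semidefinite if $d\le r/C$. For every $d\ge3r$ this fails.
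\end{thm*}

Sections~\ref{sec:moment} and~\ref{sec:halfopen} contain the necessary background. In Section~\ref{sec:further} we disprove \cite[Conjecture 6.2]{BJS} and state what remains open.

\section{Discrete moment tensors}\label{sec:moment}
We refer to~\cite{BR} for Ehrhart theory and to~\cite{DRS} for triangulations, and we write $\N=\{0,1,2,\dots\}$. As in~\cite{Bajo}, we evaluate the tensors and work with numbers.

Put $\bar x=(x,1)$ and let $C_P$ be the cone spanned by the points $\bar x$ with $x\in P$. An affine function $f$ on $P$ extends to a linear function $\bar f$ on $C_P$ with $\bar f(\bar x)=f(x)$. For $r\geq1$, define
\begin{equation}\label{eq:def}
\sum_{i=0}^{d+r}h_i^r(P,f)\,t^i \ = \ (1-t)^{d+r+1}\sum_{(x,n)\in C_P\cap\Z^{m+1}}\bar f(x,n)^r\,t^n .
\end{equation}
These numbers are evaluations of the $h^r$-tensors of $P\times\{1\}$, so they depend continuously on $f$. For $f(x)=v\cdot x$ we have $h_i^r(P,f)=h_i^r(P)(v,\dots,v)$. Since~\eqref{eq:def} involves only the lattice in the affine hull of $P$, we may always assume $m=d$.

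The reciprocity law $\OL^r(nP)|_{n\mapsto-n}=(-1)^{d+r}\OL^r(nP^\circ)$ of \cite[Theorem 2]{LS}, where $P^\circ$ is the relative interior, takes the form
\begin{equation}\label{eq:rec}
\sum_{i=1}^{d+r+1}h_{d+r+1-i}^r(P,f)\,t^i \ = \ (1-t)^{d+r+1}\sum_{(x,n)\in C_P^\circ\cap\Z^{m+1}}\bar f(x,n)^r\,t^n .
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $P\subset\R^d$ be a $d$-dimensional lattice polytope and let $f$ be affine.
\begin{enumerate}
\item[(i)] Let $P'=\conv(P\times\{0\},e_{d+1})$, and let $f'$ be the affine extension of $f$ with $f'(e_{d+1})=0$. Then $h^r_i(P',f')=h^r_i(P,f)$ for all $i$.
\item[(ii)] If $d\ge2$ and $h^r_i(P,f)<0$, then $h^r_i(P+w)$ is not positive semidefinite for some $w\in\Z^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to the pyramid divides the sum on the right of~\eqref{eq:def} by $1-t$ and raises $d$ by one. This gives (i). For (ii), write $f(x)=v\cdot x+c$. After perturbing $v$ we may assume that $v\cdot\Z^d$ is dense in $\R$. After perturbing $c$ we may then assume that $c=v\cdot w$ with $w\in\Z^d$. Now $h^r_i(P+w)(v,\dots,v)=h_i^r(P,f)<0$.
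\end{proof}

\section{$h^r$-tensor polynomials of half-open simplices}\label{sec:halfopen}
For $a\in\R^N$ and $\lambda\in[0,1]^N$, set
\[
\Phi^r(a,\lambda;t) \ = \ (1-t)^{r+N}\sum_{s\in\N^N}\bigl(a\cdot(s+\lambda)\bigr)^r\,t^{|s|},
\]
where $|s|$ is the sum of the coordinates of $s$.

Fix a lattice triangulation of $P$ and a generic point $q\in P^\circ$. Removing from each maximal simplex the facets visible from $q$ partitions $P$ into half-open simplices~\cite{KV}. Let $S$ be one of them, with vertices $v_1,\dots,v_N$ where $N=d+1$, and put $a_S=(f(v_1),\dots,f(v_N))$. The cone over $S$ is tiled by the translates of a half-open parallelepiped by $\sum_js_j\bar v_j$, $s\in\N^N$. Let $\Pi_S\subset[0,1]^N$ consist of the $\lambda$ for which $\sum_j\lambda_j\bar v_j$ is a lattice point of this parallelepiped. Then
\begin{equation}\label{eq:decomp}
\sum_ih_i^r(P,f)\,t^i \ = \ \sum_S\sum_{\lambda\in\Pi_S}t^{|\lambda|}\,\Phi^r(a_S,\lambda;t).
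\end{equation}
Expansions of this kind appear in \cite[Section 3]{BJS} and \cite[Section 2]{Bajo}.

Summing geometric series gives
\begin{equation}\label{eq:egf}
\sum_{r\ge0}\Phi^r(a,\lambda;t)\frac{z^r}{r!} \ = \ \prod_{j=1}^N\frac{(1-t)\,e^{\lambda_ja_j(1-t)z}}{1-t\,e^{a_j(1-t)z}}\,.
\end{equation}
Hence $\Phi^r$ is a polynomial in $t$. Substituting $(1/t,tz)$ for $(t,z)$ shows that its degree is at most $r$ and that
\begin{equation}\label{eq:sym}
t^r\,\Phi^r(a,\lambda;1/t) \ = \ \Phi^r(a,\mathbf 1-\lambda;t),
\end{equation}
where $\mathbf 1=(1,\dots,1)$. The coefficient of $z^2$ in~\eqref{eq:egf} yields
\begin{equation}\label{eq:two}
\Phi^2(a,\lambda;t) \ = \ u^2+(2uu'+Q)\,t+u'^2\,t^2
\end{equation}
with $u=a\cdot\lambda$, $u'=a\cdot(\mathbf 1-\lambda)$ and $Q=\sum_ja_j^2$; compare \cite[Lemma 3.1]{Bajo}.

\section{Pick-type formulas}\label{sec:pick}
Let $P\subset\R^3$ be a three-dimensional lattice polytope and fix an affine function $f$. In this section and in the proof of Theorem~\ref{thm:main}, \emph{a point $x\in P$ that occurs in an algebraic expression stands for the number $f(x)$}.

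For a triangulation $\T$ of $P$, let $V$, $E$ and $F$ be its sets of vertices, edges and triangles. Let $V^\circ$, $E^\circ$ and $F^\circ$ be the subsets of \textbf{interior} faces, that is, faces not contained in $\partial P$. Define
\begin{align*}
\alpha(\T)&=\sum_{\{x,y\}\in E}(x+y)^2-2\sum_{x\in V}x^2,\qquad
\alpha^\circ(\T)=\sum_{\{x,y\}\in E^\circ}(x+y)^2-2\sum_{x\in V^\circ}x^2,\\
\gamma(\T)&=\sum_{\{x,y,z\}\in F^\circ}(x+y+z)^2-\sum_{\{x,y\}\in E^\circ}(x^2+4xy+y^2).
\end{align*}
We call $\T$ \textbf{full} if $V=P\cap\Z^3$. The next result is a three-dimensional counterpart of \cite[Proposition 4.3]{BJS}.

\begin{prop}\label{prop:pick}
If $\T$ is full, then there are numbers $B,B'\ge0$ such that
\[
\sum_ih_i^2(P,f)t^i=t\sum_Vx^2+t^2\bigl(\alpha(\T)+B\bigr)+t^3\bigl(\gamma(\T)+B'\bigr)+t^4\bigl(\alpha^\circ(\T)+B\bigr)+t^5\sum_{V^\circ}x^2 .
\]
\end{prop}

\begin{proof}
For a tetrahedron $S\in\T$ with vertices $v_1,\dots,v_4$, let $G_S$ be the set of $\lambda\in[0,1)^4$ with $\sum_j\lambda_j\bar v_j\in\Z^4$. It is a finite group under addition modulo $\Z^4$. The triangles of $\T$ contain no lattice points besides their vertices and are therefore unimodular. So no coordinate of a nonzero $\lambda\in G_S$ vanishes, and $\mathbf 1-\lambda\in G_S$ as well. As $S$ has no interior lattice point, neither $|\lambda|$ nor $4-|\lambda|$ equals $1$. Thus $|\lambda|=2$.

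Every nonzero lattice point of $C_P$ is therefore of exactly one of two kinds. Either it is a positive integer combination of the $\bar v$, $v\in\sigma$, for a unique face $\sigma$ of $\T$. Or it equals $\sum_j(s_j+\lambda_j)\bar v_j$ for a unique tetrahedron $S$, a unique $\lambda\in G_S\setminus\{0\}$ and a unique $s\in\N^4$. By~\eqref{eq:two}, the right side of~\eqref{eq:def} equals
\begin{equation}\label{eq:faces}
\sum_\sigma t^{|\sigma|}(1-t)^{4-|\sigma|}\Bigl(\bigl(\textstyle\sum_{x\in\sigma}x\bigr)^2+t\sum_{x\in\sigma}x^2\Bigr)\;+\;\displaystyle t^2\sum_S\sum_{\lambda\in G_S\setminus\{0\}}\Phi^2(a_S,\lambda;t),
\end{equation}
where $|\sigma|$ is the number of vertices of $\sigma$. The right side of~\eqref{eq:rec} is the same expression with $\sigma$ restricted to interior faces.

Let $B$ and $B'$ be the sums of $u^2$ and of $2uu'+Q$ over all pairs $(S,\lambda)$ in~\eqref{eq:faces}. The coefficients of $1,t,t^2$ in~\eqref{eq:faces} give $h^2_0,h^2_1,h^2_2$. The coefficients of $t,t^2,t^3$ in the interior version give $h^2_5,h^2_4,h^2_3$. This proves the formula, and $B\geq 0$ is clear.

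To bound $B'$, fix $S$ with $m=|G_S|\ge2$, and put $\mu=\lambda-\frac12\mathbf 1$ and $A=a_S\cdot\mathbf 1$. By the Cauchy--Schwarz inequality,
\[
2uu'+Q \ = \ \tfrac12A^2-2(a_S\cdot\mu)^2+Q \ \ge \ Q\,(1-2\|\mu\|^2).
\]
Each coordinate embeds $G_S$ into $\R/\Z$, so on $G_S\setminus\{0\}$ it takes each of the values $1/m,\dots,(m-1)/m$ once. The average of $\|\mu\|^2$ is therefore $4\cdot\frac{m-2}{12m}<\frac13$. Hence $B'\ge0$.
\end{proof}

\section{Positivity for $h^2$-tensors}\label{sec:two}
We begin with an obstruction in dimension four.

\begin{ex}\label{ex:four}
Let
\[
P=\conv\{0,\ (1,5,0,0),\ (-1,5,0,0),\ e_3,\ e_4\}\subset\R^4,\qquad v=(0,1,-5,-5).
\]
This simplex is a double pyramid over the triangle $T=\conv\{0,(\pm1,5)\}$. For $0\le y\le5n$, the dilate $nT$ has $2\lfloor y/5\rfloor+1$ lattice points with second coordinate $y$. The sums $M_p(n)$ of $y^p$ over the lattice points of $nT$ are as follows.
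\[
\begin{array}{c|rrrr}
n&0&1&2&3\\\hline
M_0(n)&1&8&25&52\\
M_1(n)&0&25&165&520\\
M_2(n)&0&105&1295&6020
\end{array}
\]
Sorting the lattice points of $nP$ by $j=x_3+x_4$ gives
\[
\OL^2(nP)(v,v)=\sum_{j=0}^n(j+1)\bigl(M_2(n-j)-10j\,M_1(n-j)+25j^2M_0(n-j)\bigr).
\]
For $n=0,1,2,3$ this equals $0$, $155$, $1705$, $8675$. Consequently
\[
h_3^2(P)(v,v) \ = \ 8675-7\cdot1705+21\cdot155 \ = \ -5 .
\]
\end{ex}

There is no such example in lower dimension.

\begin{thm}\label{thm:main}
The $h^2$-tensors of every lattice polytope of dimension at most $3$ are positive semidefinite. For every $d\ge4$ there is a $d$-dimensional lattice simplex $P\subset\R^d$ for which $h^2_3(P)$ is not positive semidefinite.
\end{thm}

In the next three lemmas, $P\subset\R^3$ is a three-dimensional lattice polytope and all triangulations have their vertices in $\Z^3$. We assume that $f$ is \textbf{generic}, meaning that its values on $P\cap\Z^3$ are distinct and nonzero.

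\begin{lemma}\label{lem:out}
Let $\T$ be a triangulation of $P$. To every vertex $x$ of $\T$ that neither maximizes nor minimizes $f$ on $P$ one can assign an edge $\{x,y\}$ with $(x+y)^2\ge4x^2$, so that different vertices receive different edges. In particular, $\alpha^\circ(\T)\ge0$.
\end{lemma}

\begin{proof}
Suppose $x>0$. The segment from $x$ to the maximizer of $f$ starts inside a simplex of $\T$ having $x$ as a vertex, and this simplex must have a vertex $y>x$. If $x<0$, the minimizer gives a neighbor $y<x$ in the same way. In both cases $(x+y)^2\ge4x^2$. The edge determines $x$ as its endpoint of smaller absolute value.

Interior vertices are not extremal, and all edges containing them are interior. This gives the last claim.
\end{proof}

\begin{lemma}\label{lem:start}
There is a triangulation $\T_0$ of $P$ with $\alpha(\T_0)\ge0$ and $\gamma(\T_0)\ge0$.
\end{lemma}

\begin{proof}
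Let $p$ be a vertex of $P$ at which $|f|$ is maximal. After multiplying $f$ by a nonzero constant, we may assume that $f(p)=1$ and $|f|\le1$ on $P$. Triangulate the facets not containing $p$ without new vertices, and let $\T_0$ be the cone from $p$ over the result. Every tetrahedron and every interior edge of $\T_0$ contains $p$, and every edge of $P$ is an edge of $\T_0$.

Choose a tetrahedron $S$ containing the minimizer of $f$. It also contains the maximizer $p$. Its four vertices and six edges contribute $(\sum_{x\in S}x)^2$ to $\alpha(\T_0)$. For every other vertex $x$, the term $-2x^2$ is outweighed by the edge assigned to $x$ in Lemma~\ref{lem:out}, which is not an edge of $S$. Thus $\alpha(\T_0)\ge0$.

An interior edge $\{p,x\}$ contributes $-(1+4x+x^2)$ to $\gamma(\T_0)$. This is nonnegative if $-1\le x\le-\frac12$, so suppose $x>-\frac12$. Since $x$ is a vertex of $P$ that does not maximize $f$, there is an edge $\{x,y\}$ \emph{of $P$} with $y>x$. We have $y\ne p$ because $\{p,x\}$ is interior. A tetrahedron containing $\{x,y\}$ also contains $p$, so $\{p,x,y\}$ is a triangle of $\T_0$. It is interior because $\{p,x\}$ is, and it contributes
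\[
(1+x+y)^2 \ \ge \ (1+2x)^2 \ \ge \ 1+4x+x^2 .
\]
This triangle determines $x$ as its vertex of smallest value, so no triangle is used twice. Thus $\gamma(\T_0)\ge0$.
\end{proof}

Let $v$ be a point in the relative interior of a face $\sigma$ of $\T$ with $\dim\sigma\ge1$. The \textbf{stellar subdivision} at $v$ replaces each face $\tau\supseteq\sigma$ by the cones from $v$ over the faces of $\tau$ that do not contain $\sigma$.

\begin{lemma}\label{lem:stellar}
A stellar subdivision at a lattice point decreases neither $\alpha$ nor $\gamma$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be the vertices of $\sigma$, and put $A=\sum x_i$ and $Q=\sum x_i^2$. The value $v$ is a convex combination of the values $x_i$.

We first consider $\alpha$. If $k\ge3$, no edge disappears, and some new edge $\{v,x_i\}$ has $(v+x_i)^2\ge4v^2$. This outweighs the new term $-2v^2$. If $k=2$, the increase is at least
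\[
(v+x_1)^2+(v+x_2)^2-(x_1+x_2)^2-2v^2 \ = \ 2v^2+2(x_1-v)(v-x_2) \ \ge \ 0 .
\]

For $\gamma$ we distinguish three cases.

\emph{Case $k=4$.} Six interior triangles and four interior edges appear. The increase is
\[
\sum_{i<j}(v+x_i+x_j)^2-\sum_i(v^2+4vx_i+x_i^2) \ = \ Q+(A+v)^2+v^2 \ \geq \ 0 .
\]

\emph{Case $k=3$.} Each tetrahedron $\sigma\cup\{p\}$ acquires the interior triangles $\{v,p,x_i\}$ and the interior edge $\{v,p\}$. The number $2v+p$ is a convex combination of the numbers $v+p+x_i$, so these faces contribute
\[
\sum_i(v+p+x_i)^2-(v^2+4vp+p^2) \ \ge \ (2v+p)^2-(v^2+4vp+p^2) \ = \ 3v^2 .
\]
If $\sigma$ is interior, subdividing $\sigma$ itself contributes in addition
\[
\sum_{i<j}(v+x_i+x_j)^2-A^2-\sum_i(v^2+4vx_i+x_i^2) \ = \ 0 .
\]

\emph{Case $k=2$.} Put
\[
\kappa \ = \ v^2+2v(x_1+x_2)-2x_1x_2 \ = \ 3v^2+2(x_1-v)(v-x_2) \ \ge \ 0 .
\]
Each tetrahedron $\sigma\cup\{p,q\}$ acquires the interior triangle $\{v,p,q\}$, which contributes a square. Each interior triangle $\sigma\cup\{p\}$ is cut in two by the edge $\{v,p\}$, which contributes
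\[
(v+x_1+p)^2+(v+x_2+p)^2-(x_1+x_2+p)^2-(v^2+4vp+p^2) \ = \ \kappa .
\]
If $\sigma\subset\partial P$, there is no further change. Otherwise, splitting $\sigma$ contributes
\[
(x_1^2+4x_1x_2+x_2^2)-\sum_{i=1}^2(v^2+4vx_i+x_i^2) \ = \ -2\kappa .
\]
An interior edge lies in at least three interior triangles, so the total is again nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first assertion we show that $h_i^2(P,f)\ge0$ for all affine $f$. By Lemma~\ref{lem:reduce}(i) we may assume $\dim P=3$, and by continuity we may assume that $f$ is generic. Start with the triangulation $\T_0$ of Lemma~\ref{lem:start} and perform a stellar subdivision at each remaining lattice point of $P$ in turn. The result is a full triangulation $\T$. By Lemmas~\ref{lem:out} and~\ref{lem:stellar}, the numbers $\alpha^\circ(\T)$, $\alpha(\T)$ and $\gamma(\T)$ are nonnegative. Proposition~\ref{prop:pick} gives the claim.

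The second assertion follows from Example~\ref{ex:four} and Lemma~\ref{lem:reduce}.
\end{proof}

\section{Positivity in higher rank}\label{sec:high}

\begin{thm}\label{thm:rank}
There is an absolute constant $C$ such that the following hold for all even $r\ge2$ and all $d\ge1$.
\begin{enumerate}
\item[(i)] If $r\ge Cd$, then $h^r_i(P)$ is positive semidefinite for every $d$-dimensional lattice polytope $P$ and every $i$. So is $h_i^r(P)-h_i^r(P')$ for every $d$-dimensional lattice polytope $P'\subseteq P$.
\item[(ii)] If $d\ge3r$, then some $d$-dimensional lattice simplex in $\R^d$ has an $h^r$-tensor that is not positive semidefinite.
\end{enumerate}
\end{thm}

The monotonicity in (i) has no analogue in rank two, even for polygons~\cite[Section~5]{BJS}. We will show that in large rank every summand of~\eqref{eq:decomp} has nonnegative coefficients. Write $\varphi_k$ for the coefficient of $t^k$ in $\Phi^r(a,\lambda;t)$. The coefficients far from the middle and those near it require different arguments. For the former we need a fact about real-rooted polynomials, whose proof begins with a reduction due to Hoeffding~\cite{Hoeffding}.

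\begin{lemma}\label{lem:diff}
Let $g\neq0$ be a real-rooted polynomial of degree at most $r$ with nonnegative coefficients, where $r\geq1$. Let $\mu=g'(1)/g(1)$, $n\in\N$ and $\Delta=\sqrt{8r(n+2)}$. Then the coefficient of $t^k$ in $(1-t)^ng(t)$ is nonnegative for all $k\le\mu-\Delta$.
\end{lemma}

\begin{proof}
We may assume $\Delta\le\mu$. Up to a positive factor, $g=\prod_{i=1}^r(1-p_i+p_it)$ with $p_i\in[0,1]$ and $\sum p_i=\mu\le r$. The coefficient in question is a symmetric multi-affine function of the $p_i$. Among its minimizers subject to these constraints, choose one with $\sum p_i^2$ smallest.

If $p_i+p_j$ and all other variables are fixed, the coefficient is an affine function of $p_ip_j$. If $p_i\ne p_j$ both lay in $(0,1)$, minimality would force this function to be constant, and averaging $p_i$ and $p_j$ would decrease $\sum p_i^2$. So we may assume that
\[
g=t^e(q+pt)^m,\qquad 0<p<1,\quad q=1-p,\quad \mu=e+mp .
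\]

Write $y=(1-t)^n(q+pt)^m=\sum_jc_jt^j$. We must show $c_j\ge0$ for $j\le mp-\Delta$. Comparing coefficients in $(q+pt)(1-t)y'=\bigl(mp(1-t)-n(q+pt)\bigr)y$ gives
\[
q(j+1)c_{j+1} \ = \ \bigl(mp-nq+(q-p)j\bigr)c_j-p(m+n-j+1)c_{j-1}.
\]
Put $\delta=\Delta/(2r)$ and $\rho=1+\delta\le2$. Suppose that $0\le j\le mp-\Delta$ and $c_j\ge\rho c_{j-1}\ge0$; the latter holds for $j=0$. Then
\[
q(j+1)(c_{j+1}-\rho c_j) \ \ge \ \Bigl[\frac\delta\rho\,(mp-j-\delta qj)-\Bigl(nq+\frac{p(n+1)}\rho+\rho q\Bigr)\Bigr]c_j .
\]
The first term in the bracket is at least $\frac\delta2(\Delta-\delta r)=\Delta^2/(8r)=n+2$. The subtracted term is at most $n+2$. Hence $c_{j+1}\ge\rho c_j$, and the claim follows by induction.
\end{proof}

For $\lambda\in[0,1]$, define $A_m^\lambda$ by $\sum_{s\ge0}(s+\lambda)^mt^s=A_m^\lambda(t)/(1-t)^{m+1}$. This polynomial has degree at most $m$, nonnegative coefficients and only real roots (\cite[Theorem 4.4.4]{Brenti}; see also \cite[Section 2]{Bajo}). Writing $A_m^\lambda=\sum_ic_it^i$ and comparing the two leading coefficients in $(s+\lambda)^m=\sum_ic_i\binom{s+m-i}{m}$ gives $(A^\lambda_m)'(1)/A^\lambda_m(1)=\frac{m+1}2-\lambda$ for $m\ge1$. Since $A_0^\lambda=1$, we have for all $m\ge0$
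\begin{equation}\label{eq:mean}
(A^\lambda_m)'(1)/A^\lambda_m(1) \ \ge \ (m-1)/2 .
\end{equation}

\begin{lemma}\label{lem:tails}
If $r\ge N$ is even and $|k-r/2|\ge5\sqrt{rN}$, then $\varphi_k\ge0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:sym} we may assume $k\le r/2-5\sqrt{rN}$, and by continuity that no $a_j$ vanishes. Put $x_j=a_j(s_j+\lambda_j)$. In the definition of $\Phi^r$ we treat the $s$ with $\sum x_j>0$ and those with $\sum x_j<0$ separately. As $r$ is even, replacing $a$ by $-a$ turns the second part into the first, so it suffices to consider the first.

Let $a_1,\dots,a_l$ be the positive entries of $a$, and put $c=-\sum_{j>l}x_j\ge0$. If $\sum x_j>0$, there is a smallest $i\le l$ with $x_1+\dots+x_i>c$. Group the vectors $s$ according to $i$ and the entries $s_j$ with $j<i$ or $j>l$. Only finitely many groups contribute to a given power of $t$.

Within a group, $c'=c-x_1-\dots-x_{i-1}\ge0$ is fixed, the entries $s_{i+1},\dots,s_l$ are free, and $s_i$ is subject only to $x_i>c'$. If $s_i^0$ is the smallest admissible value of $s_i$, then
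\[
x_i-c'=a_i(s_i-s_i^0+\lambda_i')\quad\text{with }\lambda_i'\in(0,1].
\]
Put $\lambda'_j=\lambda_j$ for $i<j\le l$, and expand $\bigl((x_i-c')+x_{i+1}+\dots+x_l\bigr)^r$ by the multinomial theorem. The contribution of the group to $\Phi^r$ becomes a nonnegative combination of polynomials
\[
t^e\,(1-t)^{N-(l-i+1)}\prod_{j=i}^lA_{m_j}^{\lambda_j'}(t),\qquad e\ge0,\quad m_i+\dots+m_l=r .
\]
Apply Lemma~\ref{lem:diff} to the product, with $n=N-(l-i+1)\le N-1$. Here $\mu\ge(r-N)/2$ by~\eqref{eq:mean}, and $\Delta\le4\sqrt{rN}$. Thus $k-e\le\mu-\Delta$, and the coefficient of $t^k$ is nonnegative.
\end{proof}

By~\eqref{eq:egf}, $\Phi^r(a,\lambda;1)/r!$ is the complete homogeneous symmetric polynomial of degree $r$ in $a$. Its positivity for even $r$ is a theorem of Hunter~\cite{Hunter}. A well-known proof writes it as the $r$-th moment of a linear combination of exponential random variables, divided by $r!$. We combine this device with the saddle point method.

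\begin{lemma}\label{lem:centre}
Consider a sequence of tuples $(r,N,k,a,\lambda)$ with $r$ even, $a\ne0$, $N/r\to0$ and $k/r\to1/2$. Then $\varphi_k>0$ for all but finitely many of them.
\end{lemma}

\begin{proof}
Normalize $a$ so that $|a_1|=\max_j|a_j|=1$. Note that $r\to\infty$ and $N\log(r/N)=o(r)$.

\emph{Step 1: an integral for $\varphi_k$.} Let
\[
b(w)=\frac{\sinh(w/2)}{w/2},\qquad \beta(w)=\frac{1-e^{-w}}w=e^{-w/2}b(w),\qquad
\Psi(w,\zeta)=\prod_{j=1}^N\frac{\beta(w)\,e^{\lambda_ja_jw\zeta}}{\beta\bigl(w(1-a_j\zeta)\bigr)} .
\]
Substituting $t=e^{-w}$ and $z=\zeta/\beta(w)$ in~\eqref{eq:egf} gives
\[
\frac{\Phi^r(a,\lambda;e^{-w})}{r!} \ = \ \beta(w)^r\,[\zeta^r]\,\frac{\Psi(w,\zeta)}{\prod_j(1-a_j\zeta)}\qquad(|w|\leq\pi),
\]
where $[\zeta^r]$ extracts a Taylor coefficient at $\zeta=0$. Therefore
\begin{equation}\label{eq:int}
\frac{\varphi_k}{r!} \ = \ \frac1{2\pi}\int_{-\pi}^{\pi}e^{i(k-r/2)\theta}\,b(i\theta)^r\,[\zeta^r]\,\frac{\Psi(i\theta,\zeta)}{\prod_j(1-a_j\zeta)}\,d\theta .
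\end{equation}

The zeros of $\beta$ closest to the origin are the simple zeros $\pm2\pi i$. Hence $|\beta(v)|\ge c\,(2\pi-|v|)$ for $|v|<2\pi$, with an absolute constant $c>0$. This has two consequences.
\begin{enumerate}
\item[(a)] For $|w|,|\zeta|\le2$, the function $\Psi$ has a holomorphic logarithm that is real at real points and satisfies $|\log\Psi|=O(N)$.
\item[(b)] For $|w|\le\pi$, the function $\Psi/\prod_j(1-a_j\zeta)$ is holomorphic in $|\zeta|<1$. On the circle $|\zeta|=1-N/r$ its modulus is at most $O(r/N)^{2N}=e^{o(r)}$.
\end{enumerate}
The function $b(i\theta)=\sin(\theta/2)/(\theta/2)$ is positive and strictly decreasing on $[0,\pi]$, with $b(0)=1$. By (b) and Cauchy's estimate, the range $1\le|\theta|\le\pi$ contributes at most $b(i)^re^{o(r)}$ in absolute value to~\eqref{eq:int}. This is exponentially small in $r$.

Let $\xi_1,\dots,\xi_N$ be independent exponential random variables of mean $1$, and let $Y=\sum_ja_j\xi_j$. Then $\prod_j(1-a_j\zeta)^{-1}=\EE\,e^{\zeta Y}$ for $|\zeta|<1$. So the range $|\theta|\le1$ contributes $\EE\,J(Y)$, where
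\[
J(y) \ = \ \frac1{2\pi}\int_{-1}^1e^{i(k-r/2)\theta}\,b(i\theta)^r\,[\zeta^r]\bigl(\Psi(i\theta,\zeta)e^{y\zeta}\bigr)\,d\theta .
\]
The symmetry $\theta\mapsto-\theta$ shows that $J$ is a real polynomial.

\emph{Step 2: the range $|y|<2r/3$.} By (a) and Cauchy's estimate on $|\zeta|=3/2$,
\[
|J(y)| \ \le \ e^{O(N)}(2/3)^re^{3|y|/2} \ \le \ e^{O(N)}\bigl(\tfrac23e^{1/3}\bigr)^r\,e^{(1-N/r)|y|}.
\]
Since $|Y|\le\sum_j\xi_j$, we have $\EE\,e^{(1-N/r)|Y|}\le(r/N)^N=e^{o(r)}$. As $\frac23e^{1/3}<1$, the event $|Y|<2r/3$ makes an exponentially small contribution to $\EE\,J(Y)$.

\emph{Step 3: the range $|y|\ge2r/3$.} Cauchy's formula on the circle $\zeta=(r/y)e^{i\phi}$ gives
\begin{equation}\label{eq:J}
J(y) \ = \ \Bigl(\frac{ey}r\Bigr)^r\frac1{4\pi^2}\int_{-1}^1\int_{-\pi}^\pi e^{rG(i\theta,i\phi)}\,d\phi\,d\theta ,
\end{equation}
where
\begin{align*}
G(w,z)&=G_0(w,z)+\frac1r\Bigl((k-r/2)\,w+\log\Psi(w,re^z/y)\Bigr),\\
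G_0(w,z)&=\log b(w)+e^z-1-z .
\end{align*}
On the region $|w|\le2$, $|\operatorname{Re}z|\le\frac14$ we have $|re^z/y|\leq\frac32e^{1/4}<2$. By (a), $G$ is holomorphic there, is real at real points, and converges uniformly to $G_0$. Hence all its derivatives converge near the domain of integration. This convergence and the estimates below are uniform in $y$.

We have $G_0=w^2/24+z^2/2$ up to terms of order three. Moreover,
\[
\operatorname{Re}G_0(i\theta,i\phi)=\log b(i\theta)+\cos\phi-1<0
\]
at all points of the domain of integration except the origin. By the implicit function theorem, $G$ has a real critical point $P_\ast=o(1)$. It satisfies $G(P_\ast)=o(1)$, and the Hessian there tends to $\operatorname{diag}(1/12,1)$.

Translate the contour by $P_\ast$, one variable at a time. The connecting pieces lie within $o(1)$ of the boundary of the original domain, where $\operatorname{Re}G$ stays below a negative constant. Such a bound also holds on the new contour outside any fixed neighborhood of $P_\ast$. In a small neighborhood of $P_\ast$, the Hessians converge and the third derivatives are bounded, so Laplace's method applies uniformly. The double integral in~\eqref{eq:J} therefore equals
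\[
(1+o(1))\,\frac{2\pi\sqrt{12}}r\,e^{rG(P_\ast)}+O(e^{-c'r})
\]
for an absolute constant $c'>0$. It is real, so it is positive and at least $e^{-o(r)}$. Because $r$ is even, we conclude that
\[
J(y) \ \ge \ (e|y|/r)^r\,e^{-o(r)} \ > \ 0\qquad\text{for all }|y|\ge2r/3 .
\]

\emph{Step 4: conclusion.} If $\xi_1\ge r+N$ and $\xi_j\le1$ for all $j\ge2$, then $|Y|\ge r$. This event has probability at least $e^{-r-2N}$. By Step 3, the event $|Y|\ge2r/3$ thus contributes at least $e^{r-o(r)}e^{-r-2N}=e^{-o(r)}$ to $\EE\,J(Y)$. All other contributions to~\eqref{eq:int} are exponentially small, so eventually $\varphi_k>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
(i) We claim that there is a constant $C_0$ such that $\Phi^r(a,\lambda;t)$ has nonnegative coefficients whenever $r\ge C_0N$ is even. Otherwise there is a sequence of tuples with $N/r\to0$ and $\varphi_k<0$. Lemma~\ref{lem:tails} forces $k/r\to1/2$, which contradicts Lemma~\ref{lem:centre}.

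Since $N=d+1\le2d$, the first statement follows from~\eqref{eq:decomp} with $C=2C_0$. For the second, extend a lattice triangulation of $P'$ to $P$ by placing the remaining vertices, and take $q$ in the interior of $P'$. Then every summand of~\eqref{eq:decomp} for $P'$ is also a summand for $P$.

(ii) For $r=2$ this is part of Theorem~\ref{thm:main}. Let $r\ge4$ and $\ell=3r/2$, and let $a\in\R^{2\ell}$ have $\ell$ entries $1$ followed by $\ell$ entries $-1$. For an integer $m\ge2$, let $\Lambda=\Z^{2\ell}+\Z\frac am$. Consider $P=\conv\{e_1,\dots,e_{2\ell}\}$ as a simplex of dimension $3r-1$ in the affine lattice $\{x\in\Lambda:|x|=1\}$, and let $f(x)=a\cdot x$.

Besides $0$, the set $\Pi_P$ consists of the points $(\frac jm,\dots,\frac jm,1-\frac jm,\dots,1-\frac jm)$ with $0<j<m$. They all have $|\lambda|=\ell$, and $a\cdot\lambda$ equals $u_j=\ell(2j/m-1)$. The point $\lambda=0$ contributes only in degrees at most $r<\ell$. By~\eqref{eq:decomp},
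\[
h^r_{\ell+1}(P,f) \ = \ \sum_{j=1}^{m-1}\Bigl(\ell(u_j+1)^r+\ell(u_j-1)^r-(r+2\ell)\,u_j^r\Bigr).
\]
After division by $m$ this is a Riemann sum, which converges as $m\to\infty$ to
\[
\frac{(\ell+1)^{r+1}+(\ell-1)^{r+1}-(r+2\ell)\ell^r}{r+1} \ = \ \frac{\ell^r}{r+1}\Bigl(2\ell\sum_{i\ge1}\binom{r+1}{2i}\ell^{-2i}-r\Bigr).
\]
Using $\binom{r+1}{2i}\le(r+1)r^{2i-1}/(2i)!$ and $r<\ell$, we get
\[
2\ell\sum_{i\ge1}\binom{r+1}{2i}\ell^{-2i} \ \le \ \frac{2r(r+1)}\ell(\cosh1-1) \ < \ \tfrac34(r+1) \ < \ r .
\]
So $h^r_{\ell+1}(P,f)<0$ for large $m$, and Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{Further results and outlook}\label{sec:further}
In analogy with Hibi's lower bound for $h^\ast$-vectors, \cite[Conjecture 6.2]{BJS} predicts that $h_i^2(P)-h_1^2(P)$ is positive semidefinite for $1\le i<\dim P+2$ whenever $P$ has an interior lattice point. This fails already in the plane.

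\begin{ex}
Let $P=\conv\{(0,-1),(2,-1),(1,1)\}$ and $v=(1,3)$. On the lattice points of $P$, the function $v\cdot x$ takes the values $-3,-2,-1,1,4$, with the value $1$ at the unique interior point $(1,0)$. On the interior lattice points of $2P$ it takes the values $-2,-1,0,2,5$. Thus $h^2_1(P)(v,v)=31$, whereas~\eqref{eq:rec} gives $h_3^2(P)(v,v)=34-5\cdot1=29$.
\end{ex}

This example does not rule out the version of the conjecture in which the interior point is the origin.

For even $r\ge2$, let $D(r)$ be the largest $d$ such that all lattice polytopes of dimension at most $d$ have positive semidefinite $h^r$-tensors. We have shown that
\[
D(2)=3\qquad\text{and}\qquad\lfloor r/C\rfloor\le D(r)<3r .
\]
We have not computed the constant $C$, and we do not know the exact value of $D(r)$ for any $r\ge4$. In particular, our results give positive semidefiniteness in dimension three for $r=2$ and for all sufficiently large even $r$, but they leave finitely many ranks undecided.

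\begin{ques}
Is $D(r)\ge3$ for every even $r$? Does $D(r)/r$ converge, and if so, to what limit?
\end{ques}

\end{document}
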